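\documentclass[12pt,oneside]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\D}{\mathcal{D}}

\title{The classification of elliptic surfaces by their monodromy via cancellation in positive factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare elliptic surfaces, up to equisingular deformation, with their monodromy representations in $\SL$. Consider a representation whose local monodromies have Kodaira types $\I_n$ and $\I_n^*$, not all $\I_0^*$. We prove that if the base is a sphere, then it is the monodromy of exactly one deformation class of complex elliptic surfaces. The same holds over a base of any genus, apart from two explicit families in which existence or uniqueness can fail. This extends both the theorem of Moishezon and Livn\'e on fibrations with nodal fibers and the theorem of Degtyarev on extremal surfaces. We also give a numerical realization criterion that allows every Kodaira type except $\IV$ and $\II^*$, and we construct two elliptic K3 surfaces that have the same monodromy but are not equisingular deformations of each other. Finally, we show that every factorization of $\Delta^{2k}$ into powers of positive half-twists in the braid group $B_3$ is the braid monodromy of an algebraic curve, unique up to equisingular deformation.
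\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we study two questions about the monodromy of elliptic surfaces. The \emph{realization problem} asks which representations of a punctured surface group in $\SL$, with local monodromies from Kodaira's list, come from complex elliptic surfaces. The \emph{uniqueness problem} asks whether two surfaces with the same monodromy are joined by a deformation that preserves all singular fibers. We answer both questions for fibers of types $\I_n$ and $\I_n^*$, over a base of any genus and with no bound on the Euler number.

To our knowledge, general answers were previously available only at two extremes. If every singular fiber has type $\I_1$, then they follow from the work of Moishezon--Livn\'e~\cite{Moishezon} and Kas~\cite{Kas} over the sphere; Matsumoto~\cite{Matsumoto} extended the topological classification to other bases. At the other extreme, Degtyarev~\cite{Degtyarev} proved that extremal elliptic surfaces with fibers $\I_n$ and $\I_n^*$, which are rigid, are classified by their monodromy groups. He also found exponentially many such surfaces with the same list of fibers, so one cannot hope to reduce every monodromy to a standard form that depends only on that list. Between the extremes, Shimada~\cite{Shimada} studied components of the moduli of elliptic K3 surfaces using lattices, and Zhang~\cite{Zhang} classified monodromies over the sphere after stabilization by fiber sums.

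\subsection{Summary of the main results}

An \emph{elliptic surface} will always be compact and relatively minimal, with a section and with nonconstant $J$-invariant. Two elliptic surfaces are \emph{deformation equivalent} if they are connected by families in which the singular fibers stay distinct and keep their Kodaira types. The base curve is allowed to vary.

Let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A \emph{monodromy datum} $\D=(B,P,\rho)$ consists of a closed connected oriented surface $B$, a finite set $P\subseteq B$, and a homomorphism $\rho:\pi_1(B\setminus P)\to\SL$. We require the positive loop around each point of $P$ to map to a conjugate of $U^n$ with $n\geq1$ (type $\I_n$), to a conjugate of $-U^n$ with $n\geq0$ (type $\I_n^*$), or to an element of order $3$, $4$ or $6$ (the \emph{exceptional} types $\II,\III,\IV,\IV^*,\III^*,\II^*$). The \emph{degree} $d$ is the sum of the integers $n$, and we require $d>0$. An \emph{isomorphism} of data is an orientation-preserving homeomorphism of the pairs $(B,P)$ that matches the homomorphisms up to conjugation. An elliptic surface \emph{realizes} $\D$ if its monodromy is isomorphic to $\D$.

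Let $\bar\rho$ be the projection of $\rho$ to $G=\mathrm{PSL}_2(\Z)$, and let $H\subseteq G$ be its image. For the data in Theorems~\ref{tmain} and~\ref{trealization}, we will see that $[G:H]$ is finite and divides $d$. We call
\[\delta=d/[G:H]\]
the \emph{reduced degree}. We say that $\D$ is \emph{pinched} if $B\setminus P$ contains a one-holed torus on which $\bar\rho$ is trivial.

Our first main result is the following.

\begin{theorem}\label{tmain}
Let $\D$ be a monodromy datum without exceptional points.
\begin{description}
\item[(i)] If $\D$ is not pinched, or if $\delta\geq3$, then the elliptic surfaces realizing $\D$ form exactly one deformation class.
\item[(ii)] If $\D$ is pinched and $\delta=2$, then $\D$ is realizable. Any two realizations become deformation equivalent after an unramified quadratic twist of one of them.
\item[(iii)] If $\D$ is pinched and $\delta=1$, then $\D$ is not realizable.
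\end{description}
\end{theorem}

A datum on the sphere is never pinched. Its isomorphism class is a factorization of the identity, up to Hurwitz moves and global conjugation. We therefore obtain the following statement.

\begin{corollary}
Monodromy gives a bijection between deformation classes of elliptic surfaces over $\CP^1$ without exceptional fibers and Hurwitz equivalence classes of factorizations of $1\in\SL$ into matrices of types $\I_n$ and $\I_n^*$, not all of type $\I_0^*$.
\end{corollary}

Our second main result allows four of the six exceptional types. If $c$ is an $H$-conjugacy class of nontrivial finite subgroups of $H$, let $w(c)$ be the number of exceptional points whose projective local monodromy generates a subgroup in $c$.

\begin{theorem}\label{trealization}
A monodromy datum $\D$ without points of type $\IV$ or $\II^*$ is realizable if and only if $w(c)\leq\delta$ for every $c$, and either $\delta\geq2$ or $\D$ is not pinched.
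\end{theorem}

The uniqueness problem has a negative answer in general. The twist in Theorem~\ref{tmain}~\textbf{(ii)} is necessary, and the hypothesis on exceptional points cannot be dropped even over the sphere.

\begin{theorem}\label{texamples}
Each of the following collections consists of elliptic surfaces with isomorphic monodromy data, no two of which are deformation equivalent:
\begin{description}
\item[(i)] for each $g\geq3$, a certain collection of $\lfloor(g+1)/2\rfloor$ surfaces over a curve of genus $g$, with singular fibers $8\,\I_3$;
\item[(ii)] a certain pair of K3 surfaces with singular fibers $2\,\I_3+2\,\II+2\,\III+2\,\IV$.
\end{description}
\end{theorem}

We do not decide the uniqueness problem when exceptional fibers occur but none has type $\IV$ or $\II^*$. Nor do we give a realization criterion when those two types occur.

Our last result concerns the braid group $B_3$, with Garside element $\Delta$. By a \emph{trigonal curve} in the Hirzebruch surface $\mathbb{F}_k$, we mean a curve $y^3+ay+b=0$, where $a$ and $b$ are binary forms of degrees $2k$ and $3k$ with no common zero. Above a root of multiplicity $n$ of $4a^3+27b^2$, the curve has a point with local equation $z^2=w^n$. A deformation is \emph{equisingular} if these multiplicities remain constant.

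\begin{theorem}\label{ttrigonal}
For every $k\geq1$, braid monodromy gives a bijection between equisingular deformation classes of trigonal curves in $\mathbb{F}_k$ and Hurwitz equivalence classes of factorizations of $\Delta^{2k}\in B_3$ into positive powers of positive half-twists.
\end{theorem}

Datta~\cite{Datta} classified these factorizations for $k=1$, and our proof has some parallels with his. He uses a normal form to expose the cancellation in a product. He then uses that cancellation to lower a complexity, an idea that goes back to~\cite{Moishezon}. When only positive words remain, he applies Garside's theorem~\cite{Garside} that equal positive braids are related through positive words.

We use the normal forms in $G=B_3/\langle\Delta^2\rangle=\Z/2*\Z/3$ and in the free group that covers it. We record cancellation by arcs and circles on the base, and we use the circles to lower the complexity. A diagram with no circles plays the role of a positive word: it need not be standard, but it can be filled in with holomorphic maps. The main step is an analogue of Garside's theorem, which says that homotopic branched coverings are related through branched coverings (Theorem~\ref{tcoverings}).

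The existence part of Theorem~\ref{tcoverings} is essentially a theorem of Edmonds~\cite{Edmonds}; we recover it in the course of the induction. For closed surfaces, the corresponding uniqueness theorem is due to Gabai and Kazez~\cite{GK}. Our diagrams are close relatives of the charts in~\cite{KMMW}. The factorization of $J$ through the modular curve of $H$ was studied by Bogomolov and Tschinkel~\cite{BT}. Faraco~\cite{Faraco} has recently treated a related existence problem, for branched hyperbolic structures with discrete holonomy on closed surfaces.

\subsection{Outline of the paper}

Section~\ref{sbackground} collects the facts we need about elliptic surfaces and branched coverings. In Section~\ref{scancellation}, we develop the cancellation theory and classify the branched coverings in a homotopy class. In Section~\ref{smain}, we pass from the free group to the modular group and prove Theorems~\ref{tmain}, \ref{trealization} and~\ref{texamples}. Section~\ref{strigonal} contains the proof of Theorem~\ref{ttrigonal}.

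\section{Background and motivation}\label{sbackground}

In this section, we explain how elliptic surfaces reduce to branched coverings (Subsection~\ref{ssKodaira}), fix our terminology for coverings (Subsection~\ref{sspositive}), and review coverings of a disk (Subsection~\ref{ssdisk}). This material is classical.

\subsection{The $J$-invariant and the monodromy}\label{ssKodaira}

We normalize $J$ to take the values $0$ and $1$ at the elliptic points of orders $3$ and $2$. Let $T_0$ be the complement in $\CP^1$ of small open disks around $0$, $1$ and $\infty$, and call its boundary circles $\partial_3$, $\partial_2$ and $\partial_\infty$, in that order. The group $F=\pi_1(T_0)$ is free on loops $x_3$ and $x_2$ around $0$ and $1$. The modular function defines a surjection $q:F\to G$ whose kernel is normally generated by $x_3^3$ and $x_2^2$.

We use Kodaira's theory in the following form (see~\cite{Kodaira}, and also~\cite{Degtyarev,DegtyarevBook}).

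\begin{theorem}[Kodaira]\label{tKodaira}
Elliptic surfaces over a compact Riemann surface $B$ correspond to pairs $(J,\rho)$, where $J$ is a nonconstant meromorphic function and $\rho$ is a lift of $q\circ J_*$ to $\SL$, defined away from a finite set. The fiber has type
\begin{description}
\item[(i)] $\I_n$ or $\I_n^*$ at a pole of order $n$;
\item[(ii)] $\II$ or $\IV^*$ at a zero of order $1\bmod3$, and $\IV$ or $\II^*$ at a zero of order $2\bmod3$;
\item[(iii)] $\III$ or $\III^*$ at a zero of $J-1$ of odd order.
\end{description}
All other fibers are smooth or of type $\I_0^*$.
\end{theorem}

The correspondence also holds in families. Indeed, the surface has the equation
\[y^2=x^3-3h^2J(J-1)x+2h^3J(J-1)^2,\]
where the double cover $\sqrt h$ accounts for the choice of lift. Thus a path of triples $(B,P,J)$ along which the monodromy datum is constant gives a deformation equivalence. An \emph{unramified quadratic twist} multiplies $\rho$ by a character $\pi_1(B)\to\{\pm1\}$.

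Suppose that there are no exceptional fibers. We call $J$ \emph{generic} if its zeros have order $3$, the zeros of $J-1$ have order $2$, and all other critical points with finite value are simple and have distinct values. A small deformation makes $J$ generic. For example, near a zero we write $J=g^3$, perturb the branched covering of disks $g$, and apply the Riemann existence theorem.

Finally, $J$ factors through the compact modular curve $X_H$ of $H$. Since $\deg J=d$, the map $B\to X_H$ has degree $\delta$.

\subsection{Positive maps and simple coverings}\label{sspositive}

Let $T$ be a compact connected oriented surface with nonempty boundary. Let $S$ be a compact oriented surface each of whose components has nonempty boundary. Homotopies, isotopies and homeomorphisms fix the boundary pointwise unless we say otherwise.

\begin{definition}
A map $u:S\to T$ is \emph{positive} if it sends each circle of $\partial S$ onto a circle of $\partial T$ by an orientation-preserving covering. A \emph{simple covering} is a positive map that is a branched covering, with exactly one critical point, of local degree two, over each branch value.
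\end{definition}

Suppose that $S$ is connected. A positive map has positive degree, and it lifts to the covering $T'\to T$ associated with $u_*\pi_1(S)$. This covering is finite, since otherwise $H_2(T',\partial T')=0$. We write $\delta(u)$ for the degree of the lift.

\begin{definition}
An \emph{isotopy} of a simple covering $f$ is a path $\psi_t\circ f\circ\varphi_t$, where $\psi_t$ and $\varphi_t$ are isotopies of $T$ and $S$ starting at the identity. Two simple coverings with the same boundary values are \emph{equivalent} if they become isotopic after their sources are identified by a homeomorphism.
\end{definition}

An isotopy amounts to moving the branch values without collisions and letting the covering follow. We will often move the branch values belonging to one part of the source and leave the others fixed. A small perturbation of the motion then avoids collisions, and we make this perturbation without comment. For the same reason, it does not matter whether we construct isotopies over $T$ or over $T'$.

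Let $y_1\neq y_2$ have the same regular value under a simple covering. To \emph{attach a tube} with \emph{feet} $y_1,y_2$, we take a small disk around that value and replace its two lifts at $y_1,y_2$ by an annulus, doubly covering the disk with two branch values. The core of the annulus is the \emph{neck}. We can carry a tube along an isotopy of the covering. We can also move it along any path of regular values by lifting the path at both feet. Exchanging its two branch values induces the Dehn twist about the neck, so composition with that twist preserves the isotopy class of the covering.

\subsection{Simple coverings of a disk}\label{ssdisk}

We need the following result on Hurwitz moves in a symmetric group.

\begin{theorem}[Kluitmann~\cite{Kluitmann}]\label{tKluitmann}
Two tuples of transpositions that generate the symmetric group on $k$ letters, and have the same length and the same product, are related by Hurwitz moves.
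\end{theorem}

We will apply it through the next lemma.

\begin{lemma}\label{ldisk}
Let $Q$ be a disk, and fix an orientation-preserving covering of $\partial Q$ by $s\geq1$ circles.
\begin{description}
\item[(i)] The covering extends to a simple covering $R_0\to Q$ with $R_0$ connected and planar.
\item[(ii)] Every extension to a simple covering with connected source of genus $h$ is equivalent to the covering in \textbf{\textup{(i)}} with $h$ tubes attached.
\item[(iii)] Any two extensions to simple coverings with source $R_0$ are isotopic.
\end{description}
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_s$ be the degrees of the circles. For \textbf{(i)}, perturb the maps $z\mapsto z^{k_i}$ and join the $s$ disks in a chain by tubes. Statement \textbf{(ii)} follows from Theorem~\ref{tKluitmann} and the Riemann--Hurwitz formula.

For \textbf{(iii)}, it suffices by \textbf{(ii)} to realize every mapping class of $R_0$ by a loop of simple coverings. Capping the boundary turns our covering into a rational function of the form
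\[c+\sum_{i=1}^s\left(\frac{\lambda_i^{k_i}}{(z-p_i)^{k_i}}+\sum_{j=1}^{k_i-1}\frac{c_{ij}}{(z-p_i)^j}\right).\]
The choice of $\lambda_i\neq0$ parametrizes the $i$th boundary circle. The functions that are not simple over $\mathbb{C}$ lie in a proper algebraic subset of the parameter space. Hence every homotopy class of loops of the parameters $(p_i,\lambda_i)$, with the $p_i$ distinct, is realized by a loop of functions that are simple over $\mathbb{C}$. Over a large disk, this is a loop of simple coverings inducing the given framed pure braid. Framed pure braids generate the mapping class group of $R_0$.
\end{proof}

\section{The cancellation theory of positive maps}\label{scancellation}

In this section, we classify the simple coverings homotopic to a positive map $u:S\to T$. Subsections~\ref{ssdiagrams} and~\ref{sstubes} introduce the two tools, which are cancellation diagrams and motions of tubes. Subsection~\ref{sscoverings} contains the classification. In Subsection~\ref{sssigns}, we refine it to keep track of the signs that distinguish $\SL$ from $G$.

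\subsection{Cancellation diagrams}\label{ssdiagrams}

Choose disjoint cooriented proper arcs in $T$, called \emph{walls}, that cut $T$ into a disk $Q$. The walls crossed by a path form a word, and the reduced word is the normal form of its homotopy class.

\begin{definition}
A \emph{diagram} of $u$ is the preimage $W$ of the walls under a map that is homotopic to $u$ and transverse to them. Each arc and circle of $W$ is cooriented and labelled by a wall. A \emph{region} is a component of the surface obtained by cutting $S$ along $W$.
\end{definition}

A diagram determines the homotopy class of $u$. Conversely, a labelled cooriented one-manifold with the correct boundary is a diagram of $u$ if every path between boundary points reads the correct reduced word. Both statements follow from the contractibility of $Q$ and the asphericity of $T$.

A \emph{saddle move} is surgery on $W$ along an arc whose interior misses $W$ and whose ends approach components with the same label from the same side.

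\begin{lemma}\label{lmoves}
Any two diagrams of $u$ are related by isotopies, births and deaths of small circles, and saddle moves. A saddle move either replaces two different arcs by two arcs, merges a circle with another component, or reverses such a merger.
\end{lemma}

\begin{proof}
Make a homotopy transverse to the walls. Their preimage is a surface in $S\times[0,1]$, and we perturb so that the time coordinate is a Morse function on it with distinct critical values. Its critical points give the moves. Since a saddle respects coorientations, a saddle with both ends on one component splits off a circle.
\end{proof}

Positivity enters through the following observation.

\begin{lemma}\label{lpositivity}
Every arc of a diagram joins preimages of the two different ends of its wall. Consequently, we may assume that every boundary circle of a region that meets $\partial S$ maps to $\partial Q$ by an orientation-preserving covering.
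\end{lemma}

\begin{proof}
Orient the walls and $W$ using their coorientations. Since $u|_{\partial S}$ preserves orientation, $W$ points inward at an endpoint exactly when its wall points inward at the image. Each arc therefore runs from the initial end of its wall to the terminal end. We straighten the map to a homeomorphism on each arc. The arcs and the segments of $\partial S$ around a region then traverse the sides of $Q$ in their cyclic order.
\end{proof}

\subsection{Motions of tubes}\label{sstubes}

Let $f:S\to T$ be a simple covering, let $\widetilde T$ be the universal cover of $T$, and put $\widetilde S=S\times_T\widetilde T$. Each branch value of $\widetilde S\to\widetilde T$ belongs to exactly one component of $\widetilde S$. The monodromy group of a component is transitive and generated by transpositions, so it is a full symmetric group. If $S$ is connected, then each component has degree $\delta(f)$.

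We identify a regular fiber of $f$ with a fiber of $\widetilde S$. A tube is \emph{trivial} if its feet lie in the same component of $\widetilde S$. Equivalently, the feet are joined by a path whose image is a null-homotopic loop. A trivial tube remains trivial when further tubes are attached.

\begin{lemma}\label{ltrivial}
Suppose that $S$ is connected and $\delta(f)\geq2$. Up to equivalence, there is exactly one way to attach a trivial tube to $f$. The result is homotopic to a map that collapses a one-holed torus to a disk and then applies $f$.
\end{lemma}

\begin{proof}
The symmetric group is transitive on pairs of sheets, and deck transformations permute the components of $\widetilde S$ transitively. We can therefore move any trivial tube to the two sheets near a fixed critical point of $f$. There, a disk with one critical point is replaced by a one-holed torus with three, over the same small disk of $T$.
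\end{proof}

The feet of a nontrivial tube can be moved independently, in the following sense.

\begin{lemma}\label{ltwopoint}
Let $E_1\neq E_2$ be components of $\widetilde S$. Let $\eta_i$ be a path in $E_i$, and suppose that the two paths begin over a common regular value and end over a common regular value. There is a path of regular values in $\widetilde T$ whose lifts at the initial points of $\eta_1$ and $\eta_2$ are homotopic to $\eta_1$ and $\eta_2$, relative to endpoints.
\end{lemma}

\begin{proof}
By first following a perturbation of the image of $\eta_2$, we reduce to the case where $\eta_2$ is constant. Let $\Sigma_i$ be the branch set of $E_i$. These sets are disjoint. The homomorphism
\[\pi_1\bigl(\widetilde T\setminus(\Sigma_1\cup\Sigma_2)\bigr)\to\pi_1(\widetilde T\setminus\Sigma_1)\times\pi_1(\widetilde T\setminus\Sigma_2)\]
is onto, because each factor is generated by meridians that are trivial in the other. Perturb $\eta_1$ so that its image $\alpha$ avoids $\Sigma_1$. A loop of regular values mapping to $(\alpha,1)$ has the required lifts.
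\end{proof}

\subsection{The classification of simple coverings in a homotopy class}\label{sscoverings}

A simple closed curve in $S$ is a \emph{kernel curve} if its image under $u$ is null-homotopic. It is \emph{bounding} if it is the boundary of a subsurface disjoint from $\partial S$. A \emph{trivial handle} is a one-holed torus on which $u_*$ is trivial, and $u$ is \emph{pinched} if it has a trivial handle. Every circle of a diagram is a kernel curve. A Dehn twist about a kernel curve preserves the homotopy class of $u$.

We can now state the main result of this section.

\begin{theorem}\label{tcoverings}
Let $u:S\to T$ be a positive map with $S$ connected.
\begin{description}
\item[(i)] If $u$ is not pinched, or if $\delta(u)\geq2$, then $u$ is homotopic to a simple covering.
\item[(ii)] Any two simple coverings homotopic to $u$ are equivalent.
\item[(iii)] If $u$ is not pinched, then the equivalence in \textbf{\textup{(ii)}} can be effected by a product of Dehn twists about bounding kernel curves and their inverses.
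\end{description}
\end{theorem}

For the induction, we need a statement that also covers pinched maps with $\delta(u)=1$.

\begin{definition}
Remove finitely many disjoint trivial handles from $S$, and replace them by disks to obtain $S^-$. A \emph{model} of $u$ is a simple covering $S^-\to T$ whose composition with the collapse $S\to S^-$ is homotopic to $u$.

Suppose that $S$ is connected. If $\delta(u)\geq2$, the \emph{completion} of a model is obtained by attaching one trivial tube for each removed handle. If $\delta(u)=1$, a model is its own completion. If $u$ is pinched, we write $f\approx f'$ for two models with equivalent completions. If $u$ is not pinched, we write $f\approx f'$ for two models related as in Theorem~\ref{tcoverings}~\textbf{(iii)}. If $S$ is disconnected, we apply these definitions to each component.
\end{definition}

\begin{proposition}\label{pmodels}
Every positive map has a model, and any two of its models are related by $\approx$.
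\end{proposition}

Theorem~\ref{tcoverings} follows from this proposition and Lemma~\ref{ltrivial}. The \emph{complexity} of a connected surface is its genus plus its number of boundary circles. We prove the proposition by induction on the complexity.

\begin{setup}\label{setinduction}
The surface $S$ is connected, and Proposition~\ref{pmodels} holds for sources of smaller complexity. If $\gamma$ is a nonbounding kernel curve, let $S_\gamma$ be obtained by cutting along $\gamma$ and capping with disks centered at $y_1$ and $y_2$. Each component of $S_\gamma$ has nonempty boundary and smaller complexity than $S$.

Collapsing the circles of an annulus around $\gamma$ maps $S$ to the union of $S_\gamma$ and an interval joining $y_1$ to $y_2$. Up to homotopy, $u$ factors uniquely through this space. Thus $u$ is described by a positive map $u_\gamma:S_\gamma\to T$ and a path $\kappa$ from $u_\gamma(y_1)$ to $u_\gamma(y_2)$. A model is \emph{adapted to $\gamma$} if $\gamma$ is the neck of a tube or lies in a removed handle.
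\end{setup}

We first show that a nonbounding kernel curve singles out a class of models.

\begin{lemma}\label{ladapted}
In Setup~\ref{setinduction}, the models adapted to $\gamma$ exist and lie in a single $\approx$-class $\Phi(\gamma)$.
\end{lemma}

\begin{proof}
Take a model $f'$ of $u_\gamma$ whose removed handles miss $y_1$ and $y_2$, and put the corresponding path $\kappa$ in general position. Drag $y_1$ along the lift of $\kappa$, so that $\kappa$ becomes constant. If $y_1$ ends at a point other than $y_2$, attaching a tube gives a model with neck $\gamma$. If it would run into $y_2$, stop just before it does. A small disk containing both points then corresponds to a trivial handle in $S$ containing $\gamma$, and $f'$ is a model with this handle removed. This proves existence.

Let $f_0$ and $f_1$ be adapted models. They come from models $f_0'$ and $f_1'$ of $u_\gamma$, and $f_0'\approx f_1'$ by induction.

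Suppose first that some path from $y_1$ to $y_2$ in $S_\gamma$ has image homotopic to $\kappa$. This path is homotopic to an embedded arc, which closes up in $S$ to a kernel curve meeting $\gamma$ once. Hence $u$ is pinched. Moreover, $\delta(u)=\delta(u_\gamma)$, and a tube with neck $\gamma$ is trivial. If $\delta(u)\geq2$, the completion of $f_i$ is the completion of $f_i'$ with one more trivial tube. If $\delta(u)=1$, it is $f_i'$. In either case $f_0\approx f_1$.

Suppose now that there is no such path. Then $\gamma$ lies in no trivial handle, so each $f_i$ is obtained from $f_i'$ by attaching a nontrivial tube. Its feet lift to distinct components $E_1,E_2$ of the pullback of $f_i'$ to $\widetilde T$. We distinguish two cases.

\emph{The map $u$ is pinched.} The pair $(E_1,E_2)$ can be read off on the boundary. Indeed, take a path in $S$ between boundary points that crosses $\gamma$ once. Its image under $u$ determines a pair of points of $\partial S\times_T\widetilde T$, up to a deck transformation, and these lie in $E_1$ and $E_2$. This pair of points is the same for $f_0$ and $f_1$. Equivalences and trivial tubes preserve the partition of $\partial S\times_T\widetilde T$ given by the components.

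We attach to $f_i$ the trivial tubes that complete $f_i'$. The two resulting coverings are equivalent to a single covering with a tube attached in two ways, both between the same components $E_1$ and $E_2$. Lemma~\ref{ltwopoint} moves one tube to the other. Thus the completions of $f_0$ and $f_1$ are equivalent.

\emph{The map $u$ is not pinched.} Then no component of $u_\gamma$ is pinched. The coverings $f_0'$ and $f_1'$ differ by isotopy and twists about bounding kernel curves. We isotope the subsurface bounded by each such curve away from $y_1$ and $y_2$, so that the curve is also a bounding kernel curve in $S$. After composing $f_1$ with these twists, we may assume that $f_1'$ is isotopic to $f_0'$.

Carry the tube of $f_1$ along this isotopy. We obtain a tube attached to $f_0'$, and the source is identified with $S$ by an isotopy of $S_\gamma$ that drags $y_1$ and $y_2$ along paths $\eta_1$ and $\eta_2$ to the new feet. The associated path $\kappa$ is $(f_0'\eta_1)(f_0'\eta_2)^{-1}$. Since $f_1$ is homotopic to $f_0$, this loop is null-homotopic. The lifts of $\eta_1$ and $\eta_2$ to $E_1$ and $E_2$ therefore end over the same point.

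By Lemma~\ref{ltwopoint}, we can move the tube back to $y_1,y_2$ along paths homotopic to $\eta_1^{-1},\eta_2^{-1}$. Now $f_1$ differs from $f_0$ by a power of the twist about $\gamma$ and a pure two-strand braid in $S_\gamma$ whose strands are null-homotopic. The twist about $\gamma$ does not change the isotopy class. The braid is a product of meridians of the diagonal of $S_\gamma\times S_\gamma$ and their inverses. Up to twists about $\gamma$, each meridian acts as the twist about the boundary of a disk containing $y_1$ and $y_2$. That boundary is a bounding kernel curve in $S$, so $f_0\approx f_1$.
\end{proof}

Next, we compare the classes obtained from different curves.

\begin{lemma}\label{ldisjoint}
In Setup~\ref{setinduction}, disjoint nonbounding kernel curves $\gamma$ and $\gamma'$ satisfy $\Phi(\gamma)=\Phi(\gamma')$.
\end{lemma}

\begin{proof}
Suppose that every component of $S\setminus(\gamma\cup\gamma')$ meets $\partial S$. We cut and cap along both curves and choose a model of the resulting map. The construction at the start of the proof of Lemma~\ref{ladapted}, applied to both pairs of centers, gives a model adapted to both curves.

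Otherwise, $\gamma\cup\gamma'$ bounds a connected subsurface $V$ disjoint from $\partial S$. If $V$ is an annulus, then the curves are isotopic. If not, cap $V$ to obtain a closed surface of positive genus mapping to $T$, and take a diagram of this map. If some circle is nonseparating, call it $\gamma''$. If all circles separate, then every loop reads a word that cancels completely, and we take any nonseparating curve as $\gamma''$. After an isotopy, $\gamma''$ is a nonseparating kernel curve in $V$. The first paragraph applies to $(\gamma,\gamma'')$ and to $(\gamma'',\gamma')$.
\end{proof}

We turn to diagrams without circles. A model is \emph{subordinate} to such a diagram $W$ if its removed handles miss $W$, it has no branch value on the walls, and its diagram is $W$.

\begin{lemma}\label{lcirclefree}
In Setup~\ref{setinduction}, let $W$ be a diagram without circles.
\begin{description}
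\item[(i)] The models subordinate to $W$ exist and lie in a single $\approx$-class $\Phi(W)$.
\item[(ii)] If a saddle move between two different arcs changes $W$ into $W'$, then $\Phi(W)=\Phi(W')$.
\item[(iii)] If $\gamma$ is a nonbounding curve disjoint from $W$, then $\Phi(\gamma)=\Phi(W)$.
\end{description}
\end{lemma}

\begin{proof}
Every handle inside a region is trivial. We remove handles until all regions are planar, and fill them in using Lemmas~\ref{lpositivity} and~\ref{ldisk}. This gives a subordinate model. By Lemma~\ref{ldisk}~\textbf{(ii)}, every subordinate model is equivalent to this one with trivial tubes attached. If $u$ is not pinched, then the regions are already planar, and all subordinate models are isotopic by Lemma~\ref{ldisk}~\textbf{(iii)}. This proves \textbf{(i)}.

For \textbf{(ii)}, consider the graph that occurs at the moment of the saddle. Define a branched covering near it with a simple critical point at its four-valent vertex, sending each of the two arcs homeomorphically to the wall. The boundaries of the complementary pieces cover $\partial Q$ positively, so we can fill them in as before. Pushing the new branch value off the wall in the two directions gives isotopic models subordinate to $W$ and $W'$.

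For \textbf{(iii)}, let $R$ be the region containing $\gamma$. If $\gamma$ does not separate $R$, we remove a handle containing it. If it does, both sides meet $\partial R$ because $\gamma$ is nonbounding. We cap the two sides, remove their handles, fill them in separately, and join them by a tube. In each case we obtain a model subordinate to $W$ and adapted to $\gamma$.
\end{proof}

These three lemmas complete the induction.

\begin{proof}[Proof of Proposition~\ref{pmodels}]
We extend $\Phi$ to every diagram $W$ of $u$. If $W$ has a nonbounding circle $\gamma$, put $\Phi(W)=\Phi(\gamma)$. This is well defined by Lemma~\ref{ldisjoint}.

Otherwise, each circle bounds a subsurface $V$ that contains no arcs. Since all circles separate, a path that enters and leaves $V$ reads a word that cancels completely. Hence $u_*$ is trivial on $V$, and deleting all circles gives another diagram $W^\circ$ of $u$. Put $\Phi(W)=\Phi(W^\circ)$. In particular, models exist.

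Suppose that $W$ and $W'$ differ by one move from Lemma~\ref{lmoves}. A circle of either diagram can be pushed off both diagrams; for a saddle, we push toward the side opposite the surgery. If both diagrams have nonbounding circles, then $\Phi(W)=\Phi(W')$ by Lemma~\ref{ldisjoint}. If exactly one does, we use Lemma~\ref{lcirclefree}~\textbf{(iii)}.

If neither does, there are three possibilities. A move involving no arcs leaves $W^\circ$ unchanged. A saddle between different arcs is covered by Lemma~\ref{lcirclefree}~\textbf{(ii)}. Finally, a merger of an arc with a circle, or its inverse, sweeps the arc across a subsurface $V$ as above. After the handles of $V$ are removed, the two diagrams without circles are isotopic, so they have isotopic subordinate models.

Thus $\Phi$ is constant on the diagrams of $u$. After an isotopy, any model has no branch value on the walls, and its removed handles miss its diagram. That diagram has no circles, because it is an unbranched covering of a union of arcs. Every model therefore belongs to the common class $\Phi(W)$.
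\end{proof}

\subsection{Simple coverings with a sign character}\label{sssigns}

In this subsection, homology and cohomology have coefficients in $\Z/2$. We begin with a substitute for Lemma~\ref{ltwopoint} that applies to trivial tubes.

\begin{lemma}\label{ltraces}
Let $f':S'\to T$ be a simple covering of degree at least three, with $S'$ connected and $f'_*$ onto $\pi_1(T)$. Let $y_1\neq y_2$ lie in a regular fiber. Every class in
\[K=\ker\bigl(H_1(S')\to H_1(T)\bigr)\]
has the form $\lambda_1+\lambda_2$, where $\lambda_1$ and $\lambda_2$ are closed lifts at $y_1$ and $y_2$ of one loop of regular values.
\end{lemma}

\begin{proof}
Since $f'_*$ is onto, $\widetilde S'$ is connected and $K$ is the image of $H_1(\widetilde S')$. The sums $\lambda_1+\lambda_2$ arising from loops in $\widetilde T$ form a subgroup of $K$. It suffices to show that each $\eta\in H^1(S')$ that is nonzero on $K$ is nonzero on this subgroup.

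The class $\eta$ defines a connected double cover of $\widetilde S'$. Its monodromy over $\widetilde T$ is a group of signed permutations of the sheets. The group is generated by meridians, each of which exchanges two sheets and changes either both of their signs or neither. Choose meridians whose transpositions form a spanning tree. After relabelling signs, they generate the unsigned symmetric group.

Since the double cover is connected, some other meridian changes signs. The group therefore contains an element that fixes all sheets and changes exactly two signs. By conjugation, these can be the signs at $y_1$ and at a third sheet. The corresponding loop has $\eta(\lambda_1)=1$ and $\eta(\lambda_2)=0$.
\end{proof}

We now refine Theorem~\ref{tcoverings}~\textbf{(ii)}.

\begin{proposition}\label{psigns}
Let $S$ be connected, let $f_0$ and $f_1$ be simple coverings homotopic to $u$, and let $\varepsilon\in H^1(S)$. If $u$ is not pinched, or if $\delta(u)\geq3$, then there is a homeomorphism $\varphi$ with $\varphi^*\varepsilon=\varepsilon$ such that $f_1\circ\varphi$ is isotopic to $f_0$.
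\end{proposition}

\begin{proof}
Twists about bounding curves act trivially on $H^1(S)$, so we may assume that $u$ is pinched. We replace $T$ by $T'$, so that $u_*$ is onto and the degree is at least three.

By Theorem~\ref{tcoverings} and Lemma~\ref{ltrivial}, both coverings are equivalent to a covering $f$ homotopic to $u$, obtained by attaching a trivial tube near a critical point of a covering $f':S'\to T$. Let $V\subseteq S$ be the resulting one-holed torus, and let $\gamma\subseteq V$ be the neck. The equivalences carry $\varepsilon$ to classes $\varepsilon_0$ and $\varepsilon_1$ with
\begin{equation}\label{erelation}
\varepsilon_1=\psi^*\varepsilon_0\quad\text{for some homeomorphism $\psi$ with }f\circ\psi\simeq f.
\end{equation}
Let $M$ be the group of mapping classes $\mu$ for which $f\circ\mu$ is isotopic to $f$. We must show that $\varepsilon_0$ and $\varepsilon_1$ lie in one $M$-orbit. Acting by $M$ on either class preserves~\eqref{erelation}. If one class is pulled back from $T$, then~\eqref{erelation} shows that the two are equal. We therefore assume that neither is pulled back.

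Firstly, we make each $\varepsilon_i$ nonzero on $V$. If it vanishes there, then it comes from a class on $S'$ that is nonzero on $K$. By Lemma~\ref{ltraces}, we can move the tube around a loop for which this class equals $1$ on $\lambda_1+\lambda_2$. The motion adds $\lambda_1+\lambda_2$, up to a multiple of $\gamma$, to a curve in $V$ that passes once through the tube. The new class is nonzero on that curve.

Secondly, any two nonzero functionals on $H_1(V)=(\Z/2)^2$ both equal $1$ on some element. The half-twists of the three branch values of $V$ lift to elements of $M$ that act transitively on the nonzero elements of $H_1(V)$. We may thus assume that $\varepsilon_0(\gamma)=\varepsilon_1(\gamma)=1$.

Finally, let $e$ be a relative cycle Poincar\'e dual to $\varepsilon_0$. By~\eqref{erelation}, the difference $\varepsilon_1-\varepsilon_0$ is dual to the closed cycle $c=\psi^{-1}e-e$, and $f_*c=0$. Since $c\cdot\gamma=0$, we can represent $c$ away from $\gamma$, and its image in $H_1(S')$ lies in $K$. Move the tube around a loop for which $\lambda_1+\lambda_2$ is this image. The cycle $e$ crosses $\gamma$ an odd number of times, so the motion changes $e$ by $c$ or by $c+\gamma$. The twist about $\gamma$ belongs to $M$ and changes $e$ by $\gamma$. Hence an element of $M$ carries $\varepsilon_0$ to $\varepsilon_1$.
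\end{proof}

\section{The classification of elliptic surfaces up to equisingular deformation}\label{smain}

In this section, we apply Section~\ref{scancellation} to the $J$-invariant. A generic $J$-invariant defines a homomorphism to the free group $F$, whereas the monodromy only records its image in $G$. Subsection~\ref{sslifts} shows how to recover the missing information. We solve the realization problem in Subsection~\ref{ssrealization} and the uniqueness problem in Subsection~\ref{ssuniqueness}. The examples appear in Subsection~\ref{ssexamples}.

\subsection{Positive lifts of the monodromy}\label{sslifts}

Only $\bar\rho$ matters in this subsection, so we forget the points of type $\I_0^*$.

\begin{setup}\label{setlift}
The datum $\D$ has no points of type $\IV$ or $\II^*$. Let $B^\circ$ be $B$ minus small open disks around the points of $P$. We fix orientation-preserving coverings on $\partial B^\circ$. A circle of type $\I_n$ or $\I_n^*$ covers $\partial_\infty$ with degree $n$. An exceptional circle covers $\partial_m$ with degree one, where $m\in\{2,3\}$ is the order of its projective monodromy.

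Attach a two-cell to $T_0$ along $\partial_m$ with degree $m$, for $m=2,3$. Add higher cells to turn each union of $\partial_m$ and its two-cell into a $K(\Z/m,1)$. The resulting space $Y$ is a $K(G,1)$, and $\bar\rho$ is induced by a map $v:B^\circ\to Y$ with the fixed boundary values.

Choose a wall $\ell\subseteq T_0$ with both ends on $\partial_\infty$ that separates $\partial_2$ from $\partial_3$. It cuts $T_0$ into annuli $T_m$ and cuts $Y$ into spaces $Y_m$ of type $K(\Z/m,1)$. Write $\partial T_m=\partial_m\cup C_m$.
\end{setup}

We make $v$ transverse to $\ell$ and use the diagram $v^{-1}(\ell)$. The proofs of Lemmas~\ref{lmoves} and~\ref{lpositivity} apply to it, with $C_m$ in place of $\partial Q$. If a region $R$ maps to $Y_m$, let $d_R$ be the total degree of its boundary over $C_m$, and let $a_R$ be its number of exceptional circles. Circles of the diagram contribute degree zero. Hence $d_R\geq0$, with strict inequality exactly when $R$ borders an arc of the diagram.

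\begin{definition}
A \emph{positive lift} of $\bar\rho$ consists of a finite union $Z$ of disjoint \emph{auxiliary disks} in $B^\circ$ and a positive map $u:B^\circ\setminus Z\to T_0$ with the fixed boundary values. Each auxiliary circle must cover $\partial_m$ with degree $m$, for $m=2$ or $3$, and $q\circ u_*$ must induce $\bar\rho$ up to conjugation. We extend $u$ to $\bar u:B^\circ\to Y$ by mapping the auxiliary disks onto the two-cells. Two lifts are \emph{congruent} if they become homotopic after an isotopy of $B^\circ$ that matches their auxiliary disks.
\end{definition}

The two notions of reduced degree agree.

\begin{lemma}\label{lindex}
If $u$ is a positive lift, then the image of $u_*$ is $q^{-1}(H)$. In particular, $[G:H]$ divides $d$ and $\delta(u)=\delta$.
\end{lemma}

\begin{proof}
Let $T'\to T_0$ be the covering associated with the image of $u_*$. Every boundary circle of $T'$ is covered by a boundary circle of the source. A circle of $\partial T'$ over $\partial_m$ therefore has degree dividing $m$. Thus $x_m^m$ acts trivially on the sheets of $T'$, and the image of $u_*$ contains $\ker q$. Finally, $u$ has degree $d$.
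\end{proof}

We construct lifts one region at a time.

\begin{lemma}\label{llocal}
Let $R$ be a region mapping to $Y_m$. Then $m$ divides $d_R-a_R$. If $d_R\geq a_R$, then $v|_R$ is homotopic in $Y_m$ to the extension of a map $R\setminus Z\to T_m$ with $(d_R-a_R)/m$ auxiliary disks. If $d_R>a_R$, this map is unique up to congruence in $R$.
\end{lemma}

\begin{proof}
The boundary of $R$ represents $d_R-a_R$ in $H_1(T_m)=\Z$ and is null-homologous in $Y_m$, which proves the divisibility. With the stated number of auxiliary disks, the boundary of $R\setminus Z$ represents zero in $H_1(T_m)$. Hence the boundary map extends to $R\setminus Z\to T_m$.

Up to homotopy and rotation of the auxiliary disks, these extensions form a torsor under $H^1(R,\partial R;\Z)\cong H_1(R;\Z)$. Extensions $R\to Y_m$ form a torsor under $H^1(R,\partial R;\Z/m)$. The map between the torsors is compatible with reduction modulo $m$, which is onto and has kernel $mH_1(R;\Z)$. This proves existence. Dragging an auxiliary disk around a loop $\lambda$ changes the extension by $\pm m\lambda$. If there is at least one auxiliary disk, these motions account for the entire kernel.
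\end{proof}

The next statement also handles regions that contain no auxiliary disk.

\begin{proposition}\label{pliftunique}
Suppose that $\D$ has no exceptional points. Two positive lifts whose extensions to $Y$ are homotopic are congruent.
\end{proposition}

\begin{proof}
Say that a lift $u$ has \emph{type $v$} if it has the same diagram as $v$, agrees with $v$ on it, and $\bar u|_R$ is homotopic to $v|_R$ within $Y_m$ for each region $R$. Lifts of every type exist by Lemma~\ref{llocal}, since $a_R=0\leq d_R$.

We first show that lifts $u,u'$ of the same type are congruent, by induction on the number of circles. We may assume that they differ only in the interior of one region $R$. If $d_R>0$, we apply Lemma~\ref{llocal}. If $d_R=0$, then the connectedness of $B^\circ$ gives a region $R'$ with $d_{R'}>0$ that borders a circle $C$ of the diagram.

Join $C$ to an arc of the diagram by an embedded path $\beta$ in $R'\setminus Z$. Its image defines an element of $\pi_1(T_m,\ell)\cong\Z$. Sliding the end of $\beta$ along $\partial R'$ to the next arc changes this integer by $\pm1$, by Lemma~\ref{lpositivity}. We can therefore make the integer zero. We then homotope $u$ and $u'$ identically near $\beta$, pushing it across $\ell$. This merges $C$ with the arc. The two lifts still have a common type, and there is one fewer circle, so they are congruent by induction.

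It remains to follow a generic homotopy of $v$. Between moves, the type is constant up to isotopy. Just before a saddle along $\beta$, choose a lift that agrees with $v$ near the diagram and near $\beta$. This is possible by Lemma~\ref{llocal}, because each complementary piece is a region before or after the saddle. The saddle can then be performed by a homotopy of this lift. Similarly, just before a death we choose a lift that agrees with $v$ on the disappearing disk. Births are the reverse moves. The congruence class is thus constant throughout the homotopy.
\end{proof}

\subsection{The realization problem}\label{ssrealization}

With exceptional points, a region may have $a_R>d_R$. We deal with this by moving the excess points elsewhere.

\begin{proposition}\label{pliftexists}
In Setup~\ref{setlift}, the index $[G:H]$ is finite and divides $d$. If $w(c)\leq\delta$ for every $c$, then $\bar\rho$ has a positive lift.
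\end{proposition}

\begin{proof}
If $a_R>d_R$, then $a_R\geq d_R+m$. Enclose $m$ of the exceptional points of $R$ in a disk that misses the diagram. Since $\pi_1(Y_m)=\Z/m$, their local monodromies equal a single conjugate $g$ of $q(x_m)$, and the monodromy around the disk is trivial. We call this disk a \emph{bubble}, and we delete it by replacing it with an unmarked disk. After finitely many deletions, every region has $a_R\leq d_R$, and Lemma~\ref{llocal} gives a positive lift. Its monodromy group is contained in $H$ and has index dividing $d$ by Lemma~\ref{lindex}. This proves the first assertion.

We now restore the bubbles one at a time. Let $u$ be the current lift, with monodromy group $H'$ and associated covering $T'\to T_0$. Dragging a bubble around a loop conjugates its element $g$ by an arbitrary element of $H'$ and changes nothing else. Thus only the $H'$-conjugacy class of $g$ matters.

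Write $g=hq(x_m)h^{-1}$. By Lemma~\ref{lindex}, the double coset $H'h\langle q(x_m)\rangle$ corresponds to a boundary circle $c$ of $T'$ over $\partial_m$. Suppose that an auxiliary circle lies over $c$. Replace its auxiliary disk by a disk with $m$ holes, mapped to a collar of $\partial_m$ with degree one on each hole. This is a positive lift of a datum isomorphic to the one with the bubble restored.

If $g\notin H'$, then $c$ has degree $m$ over $\partial_m$, so every circle over $c$ is auxiliary. We restore bubbles of this kind for as long as any remain. At that point $H'=H$. For each remaining bubble, $c$ has degree one over $\partial_m$ and corresponds to the conjugacy class of $\langle g\rangle$ in $H$. The circles over $c$ have total degree $\delta$. The exceptional circles already present contribute at most $w(c)-m<\delta$, so an auxiliary circle is available. Thus all bubbles can be restored.
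\end{proof}

\begin{proof}[Proof of Theorem~\ref{trealization}]
Suppose that $\D$ is realizable. The points counted by $w(c)$ lie in one fiber of $B\to X_H$, so $w(c)\leq\delta$. If $\delta=1$, then $B\cong X_H$, and the homomorphism $\pi_1(B\setminus P)\to H_1(B;\Z)$ factors through $\bar\rho$. Hence $\D$ is not pinched.

Conversely, Proposition~\ref{pliftexists} gives a positive lift $u$. We have $\delta(u)=\delta$, and $u$ is not pinched if $\D$ is not pinched. By Theorem~\ref{tcoverings}~\textbf{(i)}, we may take $u$ to be a simple covering. Cap its boundary circles by power maps and pull back the complex structure of $\CP^1$. This gives a meromorphic function $J$ on $B$ with $q\circ J_*=\bar\rho$. Theorem~\ref{tKodaira} applied to $(J,\rho)$ gives the required surface.
\end{proof}

\subsection{The uniqueness problem}\label{ssuniqueness}

We now combine the uniqueness of positive lifts with the uniqueness of simple coverings.

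\begin{proof}[Proof of Theorem~\ref{tmain}]
The assertions about existence follow from Theorem~\ref{trealization}. Let $X_0$ and $X_1$ realize $\D$. We deform them so that their $J$-invariants are generic, and choose the disks removed from $\CP^1$ so small that they contain no other branch values. The $J$-invariants then define positive lifts $f_0$ and $f_1$ of $\bar\rho$ that are simple coverings.

Their extensions to $Y$ are freely homotopic, because $Y$ is aspherical. The track of this homotopy at a point of a boundary circle of degree $n$ centralizes $U^n$ in $G$. This centralizer is $\langle U\rangle=\pi_1(\partial_\infty)$. Rotating the boundary circle through a multiple of $2\pi/n$ therefore makes the track trivial. These rotations extend to an isotopy of $B$ fixing $P$, so we may assume that the homotopy fixes $\partial B^\circ$. By Proposition~\ref{pliftunique}, a further isotopy makes $f_0$ and $f_1$ homotopic simple coverings $S\to T_0$. If $\D$ is not pinched, then neither are these coverings.

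Suppose first that there are no points of type $\I_0^*$. Choose a lift $\tilde q:F\to\SL$ of $q$. On $\pi_1(S)$, the monodromy of $X_i$ is
\[(-1)^{\varepsilon_i}\,\tilde q\circ(f_i)_*,\qquad\varepsilon_i\in H^1(S;\Z/2).\]
The two monodromies are conjugate, and $H$ has trivial centralizer in $G$. Hence $\varepsilon_0=\varepsilon_1=:\varepsilon$. By Theorem~\ref{tcoverings}, $f_0$ is isotopic to $f_1\circ\varphi$ for some homeomorphism $\varphi$. Capping this isotopy and keeping $\varepsilon$ fixed deforms $X_0$ to the surface defined by $f_1$ and $(\varphi^{-1})^*\varepsilon$. The class $(\varphi^{-1})^*\varepsilon-\varepsilon$ vanishes on $\partial S$, so this surface is an unramified quadratic twist of $X_1$. Under the hypotheses of \textbf{(i)}, Proposition~\ref{psigns} lets us choose $\varphi$ so that the twist is trivial.

Suppose now that there are points of type $\I_0^*$. We carry them along the same isotopy, and then move them to their positions for $X_1$. The result again differs from $X_1$ by an unramified quadratic twist. Moving one such point around a loop multiplies the monodromy by the character Poincar\'e dual to that loop. A further deformation therefore removes the twist.
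\end{proof}

\subsection{Inequivalent surfaces with the same monodromy}\label{ssexamples}

Both constructions compare an isomorphism of data with an invariant that only exists on the holomorphic side.

\begin{proof}[Proof of Theorem~\ref{texamples}~\textbf{(i)}]
The Hesse surface over the modular curve $X(3)\cong\CP^1$ has four fibers of type $\I_3$. Its monodromy group is the kernel of reduction modulo $3$ in $\SL$. Pull it back by a double cover $B\to\CP^1$ whose $2g+2$ branch points lie in a small disk containing no singular value. For each even $p$ with $2\leq p\leq g+1$, a set of $p$ branch points defines a nonzero class $\varepsilon_p\in H^1(B;\Z/2)$. Let $X_p$ be the twist of the pullback by $\varepsilon_p$. It has eight fibers of type $\I_3$.

Let $R\subseteq B$ be the preimage of the small disk. Its complement consists of two disks, so $\varepsilon_p$ is dual to a nonseparating simple closed curve in $R$. Homeomorphisms supported in $R$ act transitively on such curves and preserve the monodromy of the pullback. Hence the surfaces $X_p$ have isomorphic data.

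In a deformation of $X_p$, the base remains a double cover of $X(3)$. The class $\varepsilon_p$ is the reduction of the monodromy modulo $3$, so it is transported continuously. On a hyperelliptic curve, classes in $H^1(B;\Z/2)$ correspond to even sets of Weierstrass points up to complement. The pair $\{p,2g+2-p\}$ is therefore a deformation invariant, and it distinguishes the surfaces $X_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{texamples}~\textbf{(ii)}]
The rational elliptic surface
\[E:\quad y^2=x^3+3s^2(3-2s)(2s+1)\,x+2s^2(3-2s)(s-1)(2s+1)^2\]
has fibers $\IV$, $\II$, $\III$ and $\I_3$ at $s=0$, $3/2$, $-1/2$ and $\infty$. Its $J$-invariant is $J_E=s^2(3-2s)$, which is branched only over $0,1,\infty$ and has the symmetric group on three letters as its monodromy group. A modular curve has no point of ramification index two over $0$, so $E$ has $H=G$. The square of the monodromy at the fiber $\III$ is $-1$. Thus the monodromy group of $E$ is $\SL$.

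Choose points $s_1,s_2$ with the same regular value under $J_E$, different from $0,1,\infty$. Join two copies of $J_E$ by a tube with feet $s_1$ and $s_2$. This gives a function of degree six on a sphere. We lift its monodromy to $\SL$ using the lift from $E$ on each half, and obtain an elliptic surface with the stated fibers. Its Euler number is $24$, so it is a K3 surface. Let $X$ and $X'$ be obtained with $s_1=s_2$ and $s_1\neq s_2$, respectively.

If $(A_1,\dots,A_4)$ is the factorization of $E$, then each surface has a factorization
\[(A_1,\dots,A_4,hA_1h^{-1},\dots,hA_4h^{-1}),\qquad h\in\SL.\]
The neck has trivial monodromy, so we can drag the second half around any loop in the first. Since the $A_i$ generate $\SL$, this reduces to $h=1$. Thus $X$ and $X'$ have isomorphic data.

Throughout any deformation, the fibers of types $\II$ and $\IV$ account for all six zeros of $J$. The zeros of $J-1$ outside $P$ have even order. Hence $J$ induces a homomorphism
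\[\pi_1(B\setminus P)\to F/\langle\!\langle x_2^2\rangle\!\rangle\]
that is constant in the deformation, up to conjugation. The target acts on the three sheets of $J_E$, and for our surfaces the image is generated by the stabilizers of $s_1$ and $s_2$. It has index three for $X$ and index one for $X'$. The two surfaces are therefore not deformation equivalent.
\end{proof}

\section{The classification of trigonal curves in Hirzebruch surfaces}\label{strigonal}

In this section, we return to the braid group. The quotient map $B_3\to G$ has kernel $\langle\Delta^2\rangle$ and sends positive half-twists to conjugates of $U$. It sends the braid monodromy of the curve $y^3+ay+b=0$ to $q\circ J_*$, where $J=4a^3/(4a^3+27b^2)$ (see~\cite{DegtyarevBook}).

\begin{proof}[Proof of Theorem~\ref{ttrigonal}]
A braid in $B_3$ is determined by its image in $G$ and its exponent sum. Moreover, Hurwitz moves generate the action of the mapping class group of the punctured sphere. The Hurwitz classes in the statement therefore correspond to isomorphism classes of projective data of degree $6k$ on the sphere, with all local monodromies conjugate to positive powers of $U$.

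The function $J$ of a trigonal curve has degree $6k$. The orders of its zeros are divisible by three, and the orders of the zeros of $J-1$ are even. Conversely, every such rational function comes from a pair $(a,b)$, unique up to $(a,b)\mapsto(\lambda^2a,\lambda^3b)$ with $\lambda\in\mathbb{C}^*$. Since $\mathbb{C}^*$ and the automorphism group of $\CP^1$ are connected, deformation classes of trigonal curves correspond to deformation classes of these functions with fixed pole orders.

Each of the projective data above lifts to a monodromy datum with points of type $\I_n$, together with one point of type $\I_0^*$ if $k$ is odd. This lift is unique up to isomorphism. By Theorem~\ref{tmain}~\textbf{(i)} and Theorem~\ref{tKodaira}, it is realized by exactly one deformation class of such functions $J$.
\end{proof}

Kharlamov and Kulikov~\cite{KK} proved that Hurwitz curves in $\mathbb{F}_k$ with singularities $z^2=w^n$ are determined up to isotopy by their braid monodromy. Combined with Theorem~\ref{ttrigonal}, this shows that each isotopy class of such curves of fiber degree three contains exactly one equisingular deformation class of algebraic curves.

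\begin{thebibliography}{99}

\bibitem{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Monodromy of elliptic surfaces}, arXiv:math/0002168.

\bibitem{Datta} A.~Datta, \emph{The complete classification of isotopy classes of degree three symplectic curves in $\mathbb{CP}^2$ via a novel algebraic theory of braid monodromy}, arXiv preprint, March 2023.

\bibitem{Degtyarev} A.~Degtyarev, \emph{Hurwitz equivalence of braid monodromies and extremal elliptic surfaces}, Proc. London Math. Soc. 103 (2011), 1083--1120.

\bibitem{DegtyarevBook} A.~Degtyarev, \emph{Topology of Algebraic Curves: An Approach via Dessins d'Enfants}, De Gruyter, 2012.

\bibitem{Edmonds} A.~L.~Edmonds, \emph{Deformation of maps to branched coverings in dimension two}, Ann. of Math. 110 (1979), 113--125.

\bibitem{Faraco} G.~Faraco, \emph{Geometrising discrete representations in $\mathrm{PSL}(2,\mathbb{R})$}, arXiv:2611.28570.

\bibitem{GK} D.~Gabai and W.~H.~Kazez, \emph{The classification of maps of surfaces}, Invent. Math. 90 (1987), 219--242.

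\bibitem{Garside} F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem{KMMW} S.~Kamada, Y.~Matsumoto, T.~Matumoto and K.~Waki, \emph{Chart description and a new proof of the classification theorem of genus one Lefschetz fibrations}, J. Math. Soc. Japan 57 (2005), 537--555.

\bibitem{Kas} A.~Kas, \emph{On the deformation types of regular elliptic surfaces}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 107--111.

\bibitem{KK} V.~M.~Kharlamov and Vik.~S.~Kulikov, \emph{On braid monodromy factorizations}, Izv. Math. 67 (2003), 499--534.

\bibitem{Kluitmann} P.~Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, in Braids, Contemp. Math. 78, Amer. Math. Soc., 1988, 299--325.

\bibitem{Kodaira} K.~Kodaira, \emph{On compact analytic surfaces II, III}, Ann. of Math. 77 (1963), 563--626, and 78 (1963), 1--40.

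\bibitem{Matsumoto} Y.~Matsumoto, \emph{Diffeomorphism types of elliptic surfaces}, Topology 25 (1986), 549--563.

\bibitem{Moishezon} B.~Moishezon, \emph{Complex Surfaces and Connected Sums of Complex Projective Planes}, with an appendix by R.~Livn\'e, Lecture Notes in Math. 603, Springer, 1977.

\bibitem{Shimada} I.~Shimada, \emph{Connected components of the moduli of elliptic K3 surfaces}, Michigan Math. J. 67 (2018), 511--559.

\bibitem{Zhang} Y.~Zhang, \emph{Classification of torus fibrations over $S^2$ up to fibre sum stabilisation}, arXiv:2304.09562.

\end{thebibliography}
\end{document}
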